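\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Critical temperature of disordered dipolar fermions in a 2D lattice:\\ from the ballistic to the diffusive regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate how weak on-site disorder shifts the BCS transition temperature of two-component dipolar fermions in a square lattice. We obtain the leading weak-coupling term at any filling other than one half and at any ratio of the mean free path $l$ to the coherence length. The shift contains a cubic logarithm that comes from Friedel oscillations of the pair amplitude, survives in the ballistic regime, and is governed by the forward scattering amplitude. For an isotropic gap the lattice multiplies this term by a factor that we find in closed form. The factor exceeds unity and diverges toward half filling. At low filling the dipolar part of $\ln(T_c/T_c^0)$ is $-4r_*/(3\pi^2 l\lambda^3)$, where $r_*$ is the dipolar length and $\lambda$ the coupling constant. It replaces the previously used value $+2r_*/(\pi^2 l\lambda^3)$, which we trace to a kink in an approximate scattering amplitude.
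\end{abstract}

\maketitle

\section{Introduction}

Feshbach resonances have made the coupling strength of an ultracold Fermi gas a tunable parameter \cite{Chin}. On the Bardeen-Cooper-Schrieffer (BCS) side the transition temperature $T_c$ is exponentially small, and it is natural to ask whether a random potential can raise it above the clean value $T_c^0$. For a contact attraction, the Anderson theorem \cite{Anderson,AG} excludes any change at zeroth order in $1/k_Fl$, where $k_F$ is the Fermi momentum. At first order, diffusive motion in two dimensions (2D) gives a correction proportional to $\ln^3(1/T_c\tau)$, provided that the elastic scattering time $\tau$ satisfies $T_c\tau\ll1$ \cite{MF,TK}. For stronger disorder this effect develops into the multifractal enhancement of pairing \cite{BGM}.

For dipoles perpendicular to the plane the scattering amplitude depends on momentum. Matveenko, Yudson, Altshuler, and Shlyapnikov \cite{MYAS} concluded that this gives an additional increase of $T_c$:
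\begin{equation}\label{old}
\ln\frac{T_c}{T_c^0}\approx\frac{2r_*}{\pi^2l\lambda^3}
+\frac{2\lambda-\lambda_d}{3\pi k_Fl}\ln^3\frac{1}{T_c\tau},
\end{equation}
where $\lambda_d=4k_Fr_*/\pi$ and the second term is the diffusive correction. Pinchenkova, Matveenko, and Shlyapnikov \cite{PMS} considered a deep lattice at low filling, where the lattice enters through an effective mass. They solved a disorder-averaged gap equation numerically and based their analytical estimate on the first term of Eq.~(\ref{old}).

Neither work includes the ballistic oscillations of the gap around individual scatterers. Friedel oscillations are known to control ballistic interaction corrections to the tunneling density of states and the conductivity \cite{RAG,ZNA}, and ballistic returns give a logarithm in 2D wave function correlations \cite{Mirlin}. Variations of the gap near impurities were studied in Refs.~\cite{ZW,Stosiek}. The work closest to ours is that of Antonenko and Skvortsov \cite{AS}. They found a ballistic shift of $T_c$ for a point interaction in three dimensions, where it comes from distances of order $1/k_F$.

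Here we find the shift of $T_c$ in the 2D lattice without assuming low filling or $T_c\tau\ll1$. We show that the first term of Eq.~(\ref{old}) is absent. Its place is taken by a contribution of the same order, which builds up over all ballistic distances and in which the dipolar tail \emph{lowers} $T_c$ at fixed $\lambda$. We also determine when disorder does raise $T_c$, and how the curvature of the lattice Fermi surface amplifies the effect. The general result is Eq.~(\ref{main}), and its low-filling form is Eq.~(\ref{low}).

Section \ref{sec:gap} separates the shift into a part due to the averaged pairing kernel and a part due to its fluctuations. These are calculated in Secs.~\ref{sec:av} and \ref{sec:fl}. Section \ref{sec:res} presents the critical temperature, and Sec.~\ref{sec:con} gives a summary.

\section{Gap equation}\label{sec:gap}

We set $\hbar$ and the lattice period $b$ equal to unity and describe the lowest band by
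\begin{equation}
\hat H=\sum_{\bx\bx'\sigma}\hat a^\dagger_{\bx\sigma}h_{\bx\bx'}\hat a_{\bx'\sigma}
+\sum_{\bx\bx'}V(\bx-\bx')\,\hat n_{\bx\uparrow}\hat n_{\bx'\downarrow}.
\end{equation}
The matrix $h$ consists of the band energy $\xi_\bk=-2J(\cos k_x+\cos k_y)-\mu$ and independent, symmetrically distributed site energies $u_\bx$ with variance $\gamma$. The interaction is $V(0)=U<0$ on site and $V(\br)=d^2/r^3$ otherwise. Its Fourier transform $V_\bq$ equals $-2\pi d^2|\bq|$ plus a smooth function. As in Ref.~\cite{PMS}, we use the BCS approximation and leave out the intraspecies interaction.

We take $-4J<\mu<0$, since $\mu>0$ follows by particle-hole symmetry. The Fermi surface is then a strictly convex curve with velocity $v$ and curvature $\kappa$, and $E_F=\mu+4J$. A bar denotes the disorder average. Angular brackets denote the Fermi surface average
\begin{equation}
\av{X}=\frac{1}{4\pi^2\nu}\oint\frac{dk_\parallel}{v}\,X,
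\end{equation}
where $\nu$ is the density of states per component. The disorder and the interaction are characterized by
\begin{equation}
\begin{gathered}
1/\tau=2\pi\nu\gamma,\qquad g=2\pi\nu\av{v^2}\tau,\\
\lambda=-\nu\av{\av{V_{\bk-\bk'}}},\qquad \lambda_0=\nu V_{\bq=0}.
\end{gathered}
\end{equation}
The conductance $g\sim E_F\tau$ equals $k_Fl$ at low filling. We assume $\lambda>0$, while the forward amplitude $\lambda_0$ may have either sign. Two logarithms will appear:
\begin{equation}
L=\ln\frac{2e^CE_F}{\pi T},\quad
L_\tau=\psi\Big(\frac12+\frac{1}{4\pi T\tau}\Big)-\psi\Big(\frac12\Big).
\end{equation}
Here $C$ is the Euler constant and $\psi$ the digamma function. One has $L_\tau\approx\pi/8T\tau$ for $T\tau\gg1$, and $L_\tau\approx L-\ln(2E_F\tau)$ for $T\tau\ll1$.

We keep the filling and the ratio $U/d^2$ fixed and work in the regime
\begin{equation}\label{regime}
1\ll L\sim1/\lambda\ll g,
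\end{equation}
with no restriction on $T\tau$. The calculation is an asymptotic expansion in the impurity diagram technique. The symbol $O$ gives the order of the omitted terms, with coefficients that may depend on the two fixed parameters.

For a given realization of the disorder the linearized gap equation reads
\begin{equation}\label{gap}
\begin{gathered}
\Delta(\bx,\bx')=-V(\bx-\bx')F(\bx,\bx'),\\
F=\cK\Delta\equiv T\sum_nG_n\Delta G_n^*,
\end{gathered}
\end{equation}
where $G_n=(i\omega_n-h)^{-1}$ and $\omega_n=\pi T(2n+1)$. The kernel $\cK$ is symmetric in the scalar product $(X,Y)$, defined as $\sum_{\bx\bx'}X(\bx,\bx')Y(\bx,\bx')$ per lattice site. Following Ref.~\cite{MYAS}, we identify $T_c$ with the instability of the disorder-averaged Cooper ladder.

We write the kernel as $\bar\cK+\delta\cK$ and the gap as $\Delta+\delta\Delta$, where $\Delta$ now stands for the translation-invariant average. To first order, the fluctuating part of Eq.~(\ref{gap}) gives
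\begin{equation}
\delta\Delta=-\Gamma\,\delta\cK\,\Delta,\qquad\Gamma=(1+V\bar\cK)^{-1}V.
\end{equation}
The averaged part then becomes
\begin{equation}\label{eff}
\Delta=-V\big[\bar\cK-\overline{\delta\cK\,\Gamma\,\delta\cK}\big]\Delta .
\end{equation}
Higher orders in $\delta\cK$ require additional loops of impurity ladders. Each such loop brings a factor of at most $L/g$, and each further $V\cK$ a factor $\lambda L\sim1$. These terms are therefore small under condition (\ref{regime}).

Let $T_A$ be the critical temperature obtained from $\bar\cK$ alone. Only the on-site term of $V$ is attractive, so the corresponding solution $\Delta$ is unique and has the full lattice symmetry. We project Eq.~(\ref{eff}) on $\bar\cK\Delta$, the left null vector of $1+V\bar\cK$, and expand in $\ln T$. This gives
\begin{equation}\label{shift}
\ln\frac{T_c}{T_A}=-\frac{\overline{(\delta F,\Gamma\,\delta F)}}{\nu Z},
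\end{equation}
where $\delta F=\delta\cK\,\Delta$ and $\nu Z=-(\Delta,T\partial_T\bar\cK\,\Delta)$.

\section{Dipolar scattering and the averaged kernel}\label{sec:av}

We first sum the Abrikosov-Gor'kov ladder \cite{AG}, keeping the full momentum dependence of $\Delta_\bk$. Let $\int_\bk=\int d^2k/(2\pi)^2$. The averaged Green function is $\bar G_n(\bk)=1/(z_n-\xi_\bk)$, with $z_n=i\omega_n-\gamma\int_\bk\bar G_n$. For $\operatorname{Im}z>0$ we define
\begin{equation}
\rho_p(z)=\frac{\operatorname{Im}z}{\pi}\int_\bk\frac{\Delta_\bk^p}{|z-\xi_\bk|^2},\qquad p=0,1,2.
\end{equation}
For $\omega_n>0$ it follows that $\tilde\omega_n\equiv\operatorname{Im}z_n=\omega_n+\pi\gamma\rho_0(z_n)$. The ladder equation for $\bar F_n=\overline{G_n\Delta G_n^*}$ is $\bar F_n=|\bar G_n|^2(\Delta_\bk+\gamma\int_\bk\bar F_n)$. Its solution is
\begin{equation}\label{Fn}
\bar F_n(\bk)=\frac{\Delta_\bk+\pi\gamma\rho_1(z_n)/\omega_n}{|z_n-\xi_\bk|^2}.
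\end{equation}
Multiplying by $\Delta_\bk$ and summing over momenta and frequencies, we obtain
\begin{equation}\label{Q}
(\Delta,\bar\cK\Delta)=2\pi T\sum_{\omega_n>0}
\left[\frac{\rho_2}{\omega_n}-\frac{\pi\gamma(\rho_0\rho_2-\rho_1^2)}{\omega_n\tilde\omega_n}\right],
\end{equation}
with all $\rho_p$ taken at $z_n$.

The dependence of Eq.~(\ref{Q}) on disorder is decided by the smoothness of $\Delta_\bk=-\int_{\bk'}V_{\bk-\bk'}\bar F(\bk')$. The gradient of $V_\bq$ is bounded. Under a displacement $\delta$ of $\bq$ it changes by at most a constant times $\min(1,\delta/q)$. The average of this bound over a contour of constant energy is $O(\delta\ln(1/\delta))$. The total weight of $\bar F$ is $O(\nu L\Delta)$, and $\lambda L\sim1$. Thus $\nabla\Delta_\bk$ is bounded and H\"older continuous, uniformly in the weak-coupling limit.

The function $\rho_p(z)$ is the Poisson integral of $\int_\bk\Delta_\bk^p\,\delta(E-\xi_\bk)$, which therefore has a H\"older continuous derivative near $E=0$. Hence the gradient of $\rho_p$ is $O(\nu\Delta^p/E_F)$ near the imaginary axis, and it decays as $|z|^{-2}$ for $|z|\gg E_F$.

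Since $|z_n-i\omega_n|=O(1/\tau)$, replacing $z_n$ by $i\omega_n$ in the first term of Eq.~(\ref{Q}) changes the sum by $O(\nu\Delta^2L/g)$. What remains is the clean kernel $\cK_0$. In the second term we replace $\rho_p$ by $\rho_p(+i0)=\nu\av{\Delta^p}$. The error is $O(\nu\Delta^2/g\omega_n)$ for each $\omega_n<E_F$, and its sum is of the same order as before. With $\Delta_0=\av{\Delta}$ and $\Delta^a_\bk=\Delta_\bk-\Delta_0$ we find
\begin{equation}\label{Qres}
(\Delta,\bar\cK\Delta)=(\Delta,\cK_0\Delta)-\nu L_\tau\av{(\Delta^a)^2}+O(\nu\Delta^2L/g).
\end{equation}

Crossed impurity lines do not alter this estimate. For every realization one has
\begin{equation}\label{ward}
G_nG_n^*=-\operatorname{Im}G_n/\omega_n .
\end{equation}
All terms containing $\Delta_0$ thus reduce to averages of a single Green function, which have no infrared singular corrections. The vertex $\Delta^a$ has zero Fermi surface average and carries no factor $1/\omega_n$. Weak localization changes its relaxation rate by a relative amount of at most $L/g$. This adds $O(\nu\Delta^2L/g\tau\tilde\omega_n^2)$ per frequency, which again sums to $O(\nu\Delta^2L/g)$.

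Equation (\ref{Qres}) gives $Z=\av{\Delta^2}+\av{(\Delta^a)^2}\,T\partial_TL_\tau$. It also fixes the shape of the gap on the Fermi surface, to leading order in $\lambda$:
\begin{equation}\label{shape}
\Delta_\bk=-\nu\big\langle V_{\bk-\bk'}\,(L\Delta_{\bk'}-L_\tau\Delta^a_{\bk'})\big\rangle_{\bk'}.
\end{equation}
Treating $L_\tau$ as a parameter and differentiating the instability condition with respect to it, we get
\begin{equation}\label{TA}
\ln\frac{T_A}{T_c^0}=-\int_0^{L_\tau}\!\chi\,dL_\tau'+O(L/g),\quad
\chi=\frac{\av{(\Delta^a)^2}}{\av{\Delta^2}} .
\end{equation}
The integral is the familiar suppression of anisotropic pairing \cite{MK,Hohenberg} and vanishes for an isotropic gap. The radial momentum dependence of the amplitude contributes only $O(L/g)$. For $\lambda_d\sim\lambda$ this is one power of $L$ smaller than the first term of Eq.~(\ref{old}).

We can now identify the origin of that term. For a parabolic band the dipolar s-wave amplitude is the angular average of $-2\pi d^2|\bk-\bk'|$. Its derivative with respect to $k'$ is continuous at $k'=k$ and equals $-4d^2$ there. In Eq.~(23) of Ref.~\cite{MYAS} the amplitude was approximated by $-8d^2\max(k,k')$, whose slope jumps from $0$ to $-8d^2$. The gap then acquires a kink:
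\begin{equation}
\Delta_\bk=\Delta_0[1+c\,\xi_\bk\theta(\xi_\bk)],\qquad c=\frac{4r_*}{\pi v_F\lambda}.
\end{equation}
To first order in $c$ this gives $\rho_2=\nu\Delta_0^2[1+(2c/\pi)\tilde\omega_n\ln(E_F/\tilde\omega_n)]$, which has an unbounded gradient. To first order in $1/\tau$, Eq.~(\ref{Q}) then yields a shift of $\ln T_c$ equal to
\begin{equation}
\frac{c}{\pi\tau}\int_T^{E_F}\frac{d\omega}{\omega}\ln\frac{E_F}{\omega}
=\frac{2r_*L^2}{\pi^2l\lambda}.
\end{equation}
With $L=1/\lambda$ this is exactly the first term of Eq.~(\ref{old}). The term is produced entirely by the kink, which the actual amplitude does not have.

\section{Fluctuations of the pair amplitude}\label{sec:fl}

We turn to Eq.~(\ref{shift}) and calculate the variance of $F(\bx,\bx+\br)$. For $k_FR\gg1$ and $0<\omega_n\ll E_F$, the stationary phase method and Eq.~(\ref{Fn}) give
\begin{equation}\label{far}
\begin{gathered}
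\bar G_n(\bR)=\frac{e^{i\bk\cdot\bR-3\pi i/4}}{v\sqrt{2\pi\kappa R}}\,e^{-\tilde\omega_nR/v},\\
\bar F_n(\bR)=-f(\bk)\operatorname{Im}\bar G_n(\bR),\quad
f(\bk)=\frac{\Delta_0}{\omega_n}+\frac{\Delta^a_\bk}{\tilde\omega_n}.
\end{gathered}
\end{equation}
Here $\tilde\omega_n=\omega_n+1/2\tau$, and $\bk$ is the point of the Fermi surface whose velocity is directed along $\bR$.

At order $1/g$ the two factors in $\overline{\delta F^2}$ share $N\ge1$ scatterers, which they visit in the same or in the opposite order \cite{AM}. The impurity lines within each factor dress the legs between shared scatterers, as in Eq.~(\ref{far}). An internal line that spans a shared scatterer costs a further phase-space factor and is omitted.

Consider a path from $\bx$ to $\bx+\br$ with legs $\bR_j$ and momenta $\bk_j$, $j=0,\dots,N$. The gap can be inserted in any leg. That leg carries $\bar F_n$, the earlier legs carry $\bar G_n$, and the later ones carry $\bar G_n^*$. Let $A_p$ be the product in which the first $p$ legs carry $\bar G_n$ and the rest carry $\bar G_n^*$, and let $f_j=f(\bk_j)$. Apart from the $N$ factors $u$, the path contributes to $G_n\Delta G_n^*$ the amplitude
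\begin{multline}\label{tel}
\frac i2\sum_{j=0}^Nf_j(A_{j+1}-A_j)
=\frac i2\big(f_NA_{N+1}-f_0A_0\big)\\
+\frac i2\sum_{p=1}^N(f_{p-1}-f_p)A_p .
\end{multline}
For a constant gap the last sum vanishes, and Eq.~(\ref{tel}) reproduces the identity (\ref{ward}). We drop this sum for the moment and estimate it below.

Let $t=\sum_jR_j/v_j$ be the time of flight. Then $A_{N+1}=A_0^*=Ae^{-\omega_nt}$, with $A$ independent of frequency. The sum over frequencies of both signs turns Eq.~(\ref{tel}) into $-(S/\pi)\operatorname{Im}A$, where
\begin{equation}\label{S}
S=\pi T\sum_{\omega_n>0}(f_0+f_N)\,e^{-\omega_nt}.
\end{equation}
In $(\operatorname{Im}A)^2$ we keep the nonoscillating part $|A|^2/2$. According to Eq.~(\ref{far}), the direction of a leg changes by $\kappa\,dk_\parallel$ along the Fermi surface, so at $\omega_n=0$
\begin{equation}\label{flight}
\gamma|\bar G(\bR_j)|^2d^2R_j=e^{-t_j/\tau}\,\frac{dt_j}{\tau}\,\frac{dk_\parallel}{4\pi^2\nu v},
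\end{equation}
with $t_j=R_j/v_j$. This is the probability of a classical free flight. The sum of $\gamma^N|A|^2$ over paths therefore equals $2\pi\nu\int P_N(t)\,dt$, where $P_N(t)$ is the classical probability density of return after $N$ collisions.

For $N\ge2$ the reversed path has the same modulus and a relative phase $(\bk_0+\bk_N)\cdot\br$. For $N=1$ there is only one ordering. We arrive at
\begin{multline}\label{var}
\overline{\delta F^2}(\br)=\frac{\nu}{\pi}\sum_{N\ge1}\int_{1/E_F}^\infty\!dt\,P_N(t)\\
\times\Big\langle S^2\big[1+(1-\delta_{N1})\cos\big((\bk_0+\bk_N)\cdot\br\big)\big]\Big\rangle_{\rm paths}.
\end{multline}

For $t\ll\tau$ the term $N=1$ dominates, since each further collision costs a factor $t/\tau$. The particle retraces its way, so that $\bk_1=-\bk_0$ and $t=2t_0$. We use Eq.~(\ref{flight}) for the first leg and $|\bar G|^2=1/(2\pi\kappa v^3t_0)$ for the second. This gives
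\begin{equation}\label{P1}
P_1(t)=\frac{\nu\av{\beta_\bk}}{g\,t},\qquad
\beta_\bk=\frac{\av{v^2}}{2\pi\nu\,\kappa v^3},
\end{equation}
where $\beta_\bk$ is the weight of the initial momentum. For $t\gg\tau$ the motion is diffusive with $D=\av{v^2}\tau/2$, the momenta $\bk_0$ and $\bk_N$ are independent, and
\begin{equation}\label{Pd}
\sum_NP_N(t)=\frac{1}{4\pi Dt}=\frac{\nu}{g\,t}.
\end{equation}
For a circular Fermi surface both limits agree with the exact solution of the random flight problem \cite{Paasschens},
$P_N(t)=e^{-t/\tau}(t/\tau)^{N-1}/[2\pi v_Fl\,t\,(N-1)!]$.

To evaluate $S$ we introduce
\begin{equation}
y(t)=2\pi T\sum_{\omega_n>0}\frac{e^{-\omega_nt}}{\omega_n}=\ln\coth\frac{\pi Tt}{2}.
\end{equation}
This function is exponentially small for $t\gg1/T$, and at shorter times $dy=-dt/t$. At these times Eq.~(\ref{S}) gives $S=\Delta_\bk y-\Delta^a_\bk L_\tau$ if $t\ll\tau$, and $S=\Delta_0y$ if $t\gg\tau$. The two ranges correspond to $L_\tau<y<L$ and $0<y<L_\tau$. Integration over $y$ yields
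\begin{equation}\label{varres}
\overline{\delta F^2}(\br)=\frac{\nu^2}{\pi g}
\left[W+\frac{1+\av{e^{i\bk\cdot\br}}^2}{3}\,\Delta_0^2L_\tau^3\right],
\end{equation}
\begin{equation}\label{W}
W=\int_{L_\tau}^Ldy\,\big\langle\beta_\bk\,(\Delta_\bk y-\Delta^a_\bk L_\tau)^2\big\rangle .
\end{equation}

We now estimate the omitted terms in units of $\nu^2\Delta^2/g$, in which Eq.~(\ref{varres}) is of order $L^3$.

(i) The regions $t\sim1/E_F$, $t\sim\tau$, and $t\sim1/T$ each occupy a range of order unity in $\ln t$. They contribute $O(L^2)$.

(ii) The oscillating part of $(\operatorname{Im}A)^2$ gives no logarithmic time integral. For $N=1$ it leads to the convergent sum of $\cos(4\bk\cdot\bR)/R^2$. If $4\bk$ is a reciprocal lattice vector for an isolated direction, the angular integration still supplies a factor $R^{-1/2}$. This part is $O(L^2)$.

(iii) The terms in the last sum of Eq.~(\ref{tel}) have different phases and add incoherently. They involve only $\Delta^a/\tilde\omega_n$, and they vanish for $N=1$ because $\Delta_{-\bk}=\Delta_\bk$. For $t<\tau$ they are thus suppressed by $t/\tau$. For $t>\tau$ there are about $t/\tau$ of them, and the frequency sum of each is $O(\Delta\tau/t)$. The time integral converges at $t\sim\tau$ and is at most $O(L^2)$.

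(iv) We neglected $r$ in comparison with the length of the path. Restoring it moves the lower limit in Eq.~(\ref{var}) to $t\sim r/v$, which changes the result by $O(L^2\ln(2+k_Fr))$. This is summable with the weight $1/r^3$. The damping of $\av{e^{i\bk\cdot\br}}^2$ at $r\sim l$ changes the sum over $\br$ by a relative amount $O(1/g)$.

The ballistic term can be checked without any ladder summation. Take a parabolic band with mass $m$ and a constant gap. Ordinary perturbation theory applied to Eq.~(\ref{ward}) gives the response to a site energy at a distance $R\gg1/k_F$:
\begin{multline}
\frac{\partial F(\bx,\bx)}{\partial u}=-2T\sum_{\omega_n>0}\frac{\Delta}{\omega_n}\operatorname{Im}G_n^2(R)\\
=-\frac{m^2\Delta}{2\pi^2}\,\frac{\cos2k_FR}{k_FR}\,\ln\coth\frac{\pi TR}{v_F}.
\end{multline}
This Friedel oscillation decays only as $1/R$. We square it, multiply by $\gamma=1/m\tau$, and integrate over the plane. The result is $\nu^2\Delta^2L^3/(3\pi k_Fl)$, in agreement with Eq.~(\ref{varres}) at $L_\tau=0$.

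It remains to consider $\Gamma$. Each path contributes to $\delta F$ a wave with center-of-mass momentum $\bq=\pm(\bk_N-\bk_0)$. The Cooper logarithm in $\bar\cK$ is then cut off at the energy $vq$, so $\Gamma$ differs from $V$ by a relative amount of order $\lambda(1+|\ln(q/k_F)|)$. For $N=1$ we have $\bq=\pm2\bk_0$, which away from half filling is never a reciprocal lattice vector. For $N\ge2$ the fraction of paths with momentum below $q$ is $O(q/k_F)$, so the logarithm is integrable. Up to a relative correction $O(\lambda)$ we therefore have
\begin{equation}\label{GV}
\overline{(\delta F,\Gamma\delta F)}=\sum_\br V(\br)\,\overline{\delta F^2}(\br).
\end{equation}
The pole of $\Gamma$ at $q\to0$ concerns only fluctuations on scales beyond the coherence length. They smear the transition over an interval narrower than the thermal critical region \cite{SF}. As usual, the mean-field $T_c$ is defined by extrapolation from outside that region.

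\section{Disorder-induced shift of the critical temperature}\label{sec:res}

We combine Eqs.~(\ref{shift}), (\ref{varres}), and (\ref{GV}), and use $\nu\sum_\br V(\br)\av{e^{i\bk\cdot\br}}^2=-\lambda$. This gives our main result:
\begin{multline}\label{main}
\ln\frac{T_c}{T_A}=\frac{1}{\pi gZ}
\left[-\lambda_0W+\frac{\lambda-\lambda_0}{3}\,\Delta_0^2L_\tau^3\right]\\
+O\!\left(\frac Lg+\frac{L^3}{g^2}\right).
\end{multline}
The gap, $T_A$, and $W$ are given by Eqs.~(\ref{shape}), (\ref{TA}), and (\ref{W}). The explicit terms are of order $L^2/g$. The second one is the known diffusive correction \cite{MF,TK}, and the first one is the ballistic contribution.

The Hartree-Fock self-energy, which Eq.~(\ref{gap}) leaves out, enters with one logarithm fewer. For a constant gap, $F=\Delta K(h)$ with $K(\xi)=\tanh(\xi/2T)/2\xi$. A first-order self-energy insertion replaces the two factors $K(h)$ in the variance by $K'(h)$ and the Fermi function of $h$. Their path weights are proportional to $t\,y(t)$ and $1/t$, so $y^2$ in the time integral is replaced by $y$.

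For $T_c\tau\gg1$ and to first order in $1/\tau$, Eq.~(\ref{main}) becomes
\begin{equation}\label{ball}
\ln\frac{T_c}{T_c^0}=-\frac{\pi\chi}{8T_c\tau}
-\frac{\lambda_0L^3}{3\pi g}\,\frac{\av{\beta\Delta^2}}{\av{\Delta^2}} .
\end{equation}
Since $\sum_{\br\ne0}r^{-3}\approx9.03$, we have $\lambda_0\approx\nu(U+9.03\,d^2)$. At every filling, disorder in this regime can raise $T_c$ at leading order only if the on-site attraction $|U|$ exceeds $9.03\,d^2/b^3$. The anisotropy term in Eq.~(\ref{ball}) matters when $\chi\gtrsim L^2T_c/E_F$. At low filling $\chi\lesssim10^{-5}(\lambda_d/\lambda)^2(k_Fb)^4$, as shown in the Appendix.

The gap is isotropic for $k_Fb\to0$, and also at any filling when $d^2/|U|\to0$. In these cases
\begin{equation}\label{iso}
\ln\frac{T_c}{T_c^0}=\frac{-\lambda_0B\,(L^3-L_\tau^3)+(\lambda-\lambda_0)L_\tau^3}{3\pi g},
\end{equation}
where $B=\av{\beta}$. A closed convex curve has $\oint\kappa\,dk_\parallel=2\pi$, so that $\av{\kappa v}=1/2\pi\nu$. The H\"older inequality for three factors then gives
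\begin{equation}
B=\av{v^2}\,\av{\kappa v}\,\Big\langle\frac{1}{\kappa v^3}\Big\rangle\ge1 .
\end{equation}
Equality requires constant $v$ and $\kappa$. At equal couplings and conductance, the lattice thus always amplifies the ballistic term in Eq.~(\ref{iso}) relative to free space. The averages are calculated in the Appendix, with the result
\begin{equation}\label{B}
B=\frac{\pi(2\mathrm K+\pi)(\mathrm E-\epsilon^2\mathrm K)}{4\epsilon(1-\epsilon^2)\mathrm K^3},
\qquad\epsilon=\frac{|\mu|}{4J}.
\end{equation}
Here $\mathrm K$ and $\mathrm E$ are the complete elliptic integrals of modulus $\sqrt{1-\epsilon^2}$. The factor $B$ tends to $1$ at the band bottom and equals $1.05$ at $|\mu|=2J$ and $1.6$ at $|\mu|=0.4J$. Toward half filling it diverges as $\pi/[2\epsilon\ln^2(4/\epsilon)]$, because the flat parts of the Fermi surface focus the scattered wave. This limit is taken after the weak-coupling one.

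Finally we consider low filling, the case of Ref.~\cite{PMS}. Here $m_*=1/2J$, $r_*=m_*d^2$, $g=k_Fl$, $B=1$, and $L\approx1/\lambda$. The Fermi surface average of $|\bk-\bk'|$ is $4k_F/\pi$, so that $\lambda_0=\lambda_d-\lambda$. Equation (\ref{iso}) becomes
\begin{equation}\label{low}
\ln\frac{T_c}{T_c^0}=\frac{1+(1-\lambda\ln k_Fl)_+^3}{3\pi k_Fl\,\lambda^2}
-\frac{4r_*}{3\pi^2l\lambda^3},
\end{equation}
where $(x)_+=\max(x,0)$. With $m_*=m$ it also describes free space and replaces Eq.~(\ref{old}). The dipolar term is negative and has the same form in the ballistic and diffusive regimes.

According to Eq.~(\ref{low}), disorder raises $T_c$ if $\lambda_d<\lambda$ and lowers it if $\lambda_d>2\lambda$. In the intermediate range $T_c$ first falls with growing disorder and then rises above $T_c^0$, crossing it at
\begin{equation}
\lambda\ln k_Fl=1-(\lambda_d/\lambda-1)^{1/3}.
\end{equation}

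In Ref.~\cite{PMS} a deeper lattice with $m_*=\alpha m$ is described by the substitutions $\lambda\to\alpha\lambda$, $r_*\to\alpha r_*$, and $l\to l/\alpha^2$. They leave $k_Fl\lambda^2$ and $\lambda_d/\lambda$ unchanged. As long as condition (\ref{regime}) holds, the leading-order shift therefore stays within bounds that do not depend on the effective mass:
\begin{equation}
\frac{1-\lambda_d/\lambda}{3\pi k_Fl\lambda^2}\le\ln\frac{T_c}{T_c^0}\le\frac{2-\lambda_d/\lambda}{3\pi k_Fl\lambda^2}.
\end{equation}
For the values $k_Fr_*=0.1$, $k_Fl=54$, and $\lambda=0.2$ used there, the bounds are $0.02$ and $0.07$. These numbers are only indicative, since corrections of relative order $\alpha\lambda$ are not negligible at this coupling. The much larger gain that the lattice gives without disorder, $(1-1/\alpha)/\lambda-\ln\alpha$ in $\ln T_c^0$ \cite{PMS}, is unaffected by our results.

\section{Conclusions}\label{sec:con}

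We have obtained the leading disorder-induced shift of the BCS temperature of dipolar lattice fermions for any filling other than one half and any $T_c\tau$. Apart from the usual effect of gap anisotropy, the shift is set by the interaction energy of spatial fluctuations of the pair amplitude. The dipolar tail is repulsive at all distances and makes these fluctuations costly. An increase of $T_c$ therefore calls for a dominant on-site attraction, and its ballistic part is amplified by a weakly curved Fermi surface. We have not calculated the corrections of relative order $\lambda$ and $1/\lambda g$, which will be needed for a quantitative comparison with experiments at moderate coupling.

\appendix*
\section{}

On the Fermi surface we put $\cos k_x=\epsilon+w$ and $\cos k_y=\epsilon-w$, with $|w|\le1-\epsilon$. Denoting derivatives of $\xi_\bk$ by subscripts, we have
\begin{equation}
\kappa v^3=\xi_{xx}\xi_y^2+\xi_{yy}\xi_x^2=16J^3\epsilon\,(1-\epsilon^2+w^2)>0,
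\end{equation}
which confirms strict convexity. The Fermi surface average takes the form
\begin{equation}
\nu\av{X}=\frac{1}{2\pi^2J}\int\frac{X\,dw}{\sqrt{[(1-\epsilon)^2-w^2][(1+\epsilon)^2-w^2]}}.
\end{equation}
We substitute $w=(1-\epsilon)\sin\phi$ and set $s=(1-\epsilon)/(1+\epsilon)$. The Landen transformation states that the complete integral of modulus $s$ equals $\mathrm K/(1+s)$. Setting $X=1$ then gives $\nu=\mathrm K/2\pi^2J$. We also need
\begin{equation}
\int_0^{\pi/2}\!\frac{d\phi}{(1+s\sin^2\phi)\sqrt{1-s^2\sin^2\phi}}=\frac{2\mathrm K+\pi}{4(1+s)} .
\end{equation}
This follows by integrating the identity
\begin{multline}
\frac{d}{d\phi}\arctan\frac{(1+s)\tan\phi}{\sqrt{1-s^2\sin^2\phi}}\\
=\frac{1+s}{\sqrt{1-s^2\sin^2\phi}}\left[\frac{2}{1+s\sin^2\phi}-1\right].
\end{multline}
Since $1-\epsilon^2+w^2=(1-\epsilon^2)(1+s\sin^2\phi)$, we obtain
\begin{equation}\label{A1}
\Big\langle\frac1{\kappa v^3}\Big\rangle=\frac{2\mathrm K+\pi}{64J^3\epsilon(1-\epsilon^2)\mathrm K}.
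\end{equation}
The divergence theorem and the relation $\nabla^2\xi_\bk=-(\xi_\bk+\mu)$ give
\begin{equation}\label{A2}
\nu\av{v^2}=\frac{8J}{\pi^2}\int_\epsilon^1\epsilon'\,\mathrm K\,d\epsilon'
=\frac{8J}{\pi^2}(\mathrm E-\epsilon^2\mathrm K).
\end{equation}
Equations (\ref{P1}), (\ref{A1}), and (\ref{A2}) lead to Eq.~(\ref{B}).

To find the gap anisotropy at low filling we expand $\xi_\bk$ to fourth order. The Fermi surface is $k=k_F(1+\eta\cos4\theta)$ with $\eta=(k_Fb)^2/96$, and the weight in the average is $1+4\eta\cos4\theta$. To first order in $\eta$,
\begin{equation}
|\bk-\bk'|=2k_F\Big|\sin\frac{\theta-\theta'}{2}\Big|
\Big[1+\frac\eta2(\cos4\theta+\cos4\theta')\Big].
\end{equation}
The zeroth and fourth Fourier coefficients of $2|\sin(\theta/2)|$ are $4/\pi$ and $-4/63\pi$. For $\Delta_\bk\propto1+a\cos4\theta$, Eq.~(\ref{shape}) becomes
\begin{equation}
a=\frac37\,\lambda_dL\,\eta-\frac{\lambda_d(L-L_\tau)}{63}\,a .
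\end{equation}
With $L=1/\lambda$ this gives $a\le\lambda_d(k_Fb)^2/224\lambda$. The estimate quoted in Sec.~\ref{sec:res} follows from $\chi=a^2/2$.

\end{document}
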